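\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Fibered strongly quasipositive knots with the same trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two distinct knots in $S^3$ are called friends if they have the same $0$--surgery.
Kegel and Spreer conjectured that a fibered, strongly quasipositive knot never has a friend.
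We disprove this in every genus $g \ge 3$ by finding the twisting circles of Baker and Motegi among the fixed points of a monodromy.
More generally, for any integer $n$ we construct arbitrarily many hyperbolic, fibered, strongly quasipositive knots whose $n$--traces are diffeomorphic.
\end{abstract}

\maketitle

{
\renewcommand{\thefootnote}{}
\footnotetext{2020 \textit{Mathematics Subject Classification.} Primary 57K10; Secondary 57K20, 57K40}
\footnotetext{\textit{Key words and phrases.} Dehn surgery, knot trace, fibered knot, strongly quasipositive knot}
}

\section{Introduction}
\label{sec:intro}

Let $K$ be a knot in $S^3$ and $n$ an integer.
The \textit{$n$--trace} $X_n(K)$ is the $4$--ball with an $n$--framed $2$--handle attached along $K$.
Its boundary is the result $K(n)$ of $n$--surgery on $K$.
We write $\cong$ for orientation preserving diffeomorphism, and we call distinct knots $K$ and $K'$ \textit{friends} if $K(0) \cong K'(0)$.

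Gabai \cite{Gabai} proved that the unknot, the trefoils and the figure-eight knot have no friends.
Many other knots do.
Examples were given by Brakes \cite{Brakes} and Osoinach \cite{Osoinach}, and fibered ones were studied by Abe and Tagami \cite{AT}.
Baker and Motegi \cite{BM} showed how a single unknotted circle can produce coincidences of surgeries at every integral slope.
These coincidences extend to traces \cite{MP}, and Kegel and Motegi \cite{KM} recently used them to place a knot of this kind in every concordance class.

Positivity appears to work against such coincidences.
Baldwin and Sivek \cite{BS} proved that every L-space knot is determined by its $0$--trace.
L-space knots belong to the larger class of fibered, strongly quasipositive knots \cite{Ni, Hedden}, which are the bindings of open books for the tight contact structure on $S^3$ \cite{Hedden}.
In a computer search, Kegel and Spreer \cite{KS} found friends for $1867$ of the $2977$ prime knots with at most $12$ crossings, and for $183$ of the $1267$ hyperbolic census knots.
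Up to mirroring, these two lists contain $42$ and $739$ fibered, strongly quasipositive knots, and the search found a friend for none of them.
This led them to the following.

\begin{conjecture}[Kegel and Spreer {\cite[Conjecture~1.3]{KS}}]
\label{conj}
A fibered knot which is strongly quasipositive or strongly quasinegative has no friend.
\end{conjecture}

They point out that the conjecture would answer a question of Baldwin and Sivek \cite[Question~1.7]{BS} affirmatively.
We show that it is false, even if $0$--surgeries are replaced by $0$--traces.
Call a knot a \textit{positive Hopf plumbing} if it bounds a surface obtained from a disk by successively plumbing positive Hopf bands.
Such a knot is fibered \cite{Stallings} and strongly quasipositive \cite{Rudolph}.

\begin{theorem}
\label{thm:pairs}
For every $g \ge 3$ there are hyperbolic positive Hopf plumbings $K$ and $K'$ of genus $g$ such that $X_0(K) \cong X_0(K')$, but $K'$ is isotopic neither to $K$ nor to its mirror image.
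\end{theorem}

Thus the theorem of Baldwin and Sivek does not extend from L-space knots to fibered, strongly quasipositive knots.
To prove Theorem~\ref{thm:pairs} we give a condition under which a product of Dehn twists on a closed surface becomes the monodromy of a knot in $S^3$ after a fixed point is removed.
Any two such fixed points form a link of the kind used in \cite{BM}; see Theorem~\ref{thm:general}.
The knots are then told apart by counting the prongs of a pseudo-Anosov map.

\begin{example}
\label{ex:intro}
The pair of genus three comes from a surface tiled by six squares.
Both knots have Alexander polynomial $(t^2-t+1)(t^4+3t^3-7t^2+3t+1)$.
Their monodromies have $4$ and $8$ prongs at the boundary.
\end{example}

Twisting along one fixed point turns out to change only the order of the Dehn twists, provided the number of twists is small enough.
This lets us treat every integral slope, and any number of knots.

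\begin{theorem}
\label{thm:main}
Given positive integers $N$ and $n_0$, there is a hyperbolic positive Hopf plumbing $K$ with the following property.
For each integer $n$ with $|n| \le n_0$, there are hyperbolic positive Hopf plumbings $J_1, \dots, J_N$ of the same genus as $K$ such that
\[
X_n(K) \cong X_n(J_1) \cong \cdots \cong X_n(J_N),
\]
and no two of the knots $K, J_1, \dots, J_N$ have homeomorphic exteriors.
\end{theorem}

Fibered, strongly quasipositive knots were known to share some non-zero surgeries.
For instance $T_{5,4}(21) \cong T_{11,2}(21)$ \cite{NZ}.
The traces of these two knots differ, because the knots have different $\nu$--invariants \cite[Theorem~1.4]{HMP}.
We know of no earlier pair of distinct fibered, strongly quasipositive knots with the same $n$--trace, for any $n$.

For $n = 0$, ``arbitrarily many'' cannot be improved to ``infinitely many''; see Proposition~\ref{prop:finite}.
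Our examples also contrast with McCoy's theorem \cite{McCoy} that all sufficiently large integers are characterizing slopes for a hyperbolic L-space knot.

\begin{corollary}
\label{cor:slopes}
For every $g \ge 3$ there is a hyperbolic, fibered, strongly quasipositive knot of genus $g$ with only finitely many integral characterizing slopes.
\end{corollary}

\section{Twisting circles in open books}
\label{sec:general}

\subsection{Twisting circles and traces}
\label{subsec:BM}

Our starting point is the following theorem.
The statement about surgeries and part (2) are due to Baker and Motegi \cite[Theorem~2.1]{BM}.
The extension to traces is due to Miller and Piccirillo \cite{MP}, in the language of the dualizable patterns of \cite{Brakes, GM}.
We recall its short proof.

\begin{theorem}[\cite{BM, MP}]
\label{thm:BM}
Suppose that $c$ is an unknot in the complement of a knot $k$, and that $0$--surgery on both components of $k \cup c$ gives $S^3$.
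Write $K$ for the core of the solid torus that replaces $c$, and $k_n$ for the image of $k$ after $(-1/n)$--surgery on $c$.
\begin{enumerate}
\item $X_n(k_n) \cong X_n(K)$, and so $k_n(n) \cong K(n)$, for every integer $n$.
\item Unless $c$ is a meridian of $k$, the knot $k_n$ is isotopic to $K$ for only finitely many $n$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Build a $4$--manifold from a $1$--handle drawn as the dotted circle $c$, a $0$--framed $2$--handle along $k$, and an $n$--framed $2$--handle along a meridian $\mu$ of $c$.
The linking number of $k$ and $c$ is $\pm 1$, so cancelling $c$ against $\mu$ gives $X_n(k_n)$.

The knot $k \subset c(0) = S^1 \times S^2$ has a surgery yielding $S^3$, so it is isotopic to $S^1 \times \{\mathrm{pt}\}$ by \cite[Corollary~8.3]{Gabai}.
Hence we may instead cancel $c$ against $k$.
This leaves a $4$--ball, and in its boundary $\mu$ is isotopic to $K$.
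The intersection form shows that the framing of the remaining handle is $n$.
\end{proof}

\subsection{General construction}
\label{subsec:construction}

Let $\Sigma$ be a closed oriented surface of genus $g \ge 2$.
A \textit{curve system} is a collection $\cC = \{\gamma_1, \dots, \gamma_{2g}\}$ of simple closed curves in $\Sigma$, meeting transversely and without triple points, such that
\begin{enumerate}
\item[(C1)] $\Sigma - (\gamma_2 \cup \dots \cup \gamma_{2g})$ is connected.
\end{enumerate}
The components of the complement of all $2g$ curves are the \textit{regions}.
A region is \textit{exposed} if it lies on both sides of some subarc of $\gamma_1$.
We call the points of such a region exposed as well.

A \textit{height function} is a map $\theta \colon \cC \to S^1 = \R/\Z$ that takes different values on any two curves which meet.
It determines a link
\[
L(\theta) = \bigcup_{i} \gamma_i \times \{\theta(\gamma_i)\} \subset \Sigma \times S^1,
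\]
whose components we frame by $-1$ relative to the level surfaces.

For a point $z$ in a region, let $F_z$ be $\Sigma$ minus a small open disk about $z$.
Attach $2$--handles to $F_z \times D^2$ along $L(\theta) \subset F_z \times \partial D^2$, and call the boundary of the result $Y_z(\theta)$.
It has an open book with page $F_z$, whose monodromy is the product of right-handed Dehn twists along the $\gamma_i$ in the cyclic order given by $\theta$ \cite[Section~8.2]{GS}.
Let $K_z(\theta)$ be the binding.
Another point $w$ in a region gives a knot $c_w = \{w\} \times \partial D^2$ in $Y_z(\theta)$, framed by the product structure.

\begin{proposition}
\label{prop:plumbing}
Suppose that $z$ is exposed.
For every height function $\theta$, we have $Y_z(\theta) \cong S^3$, and $K_z(\theta)$ is a positive Hopf plumbing of genus $g$.
Furthermore, each $c_w$ is an unknot, and its product framing is the $0$--framing.
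\end{proposition}

\begin{proof}
We find subsurfaces $F_z = F^1 \supset F^2 \supset \dots \supset F^{2g+1}$ containing $w$, such that $F^i$ contains $\gamma_i, \dots, \gamma_{2g}$.
The surface $F^{i+1}$ will be $F^i$ cut along a properly embedded arc $h_i$ which crosses $\gamma_i$ once and misses $\gamma_{i+1}, \dots, \gamma_{2g}$ and $w$.

The arc $h_1$ exists because $z$ is exposed.
Let $i \ge 2$, and choose a point of $\gamma_i$ that is on no other curve.
By (C1) the complement of $\gamma_i \cup \dots \cup \gamma_{2g}$ in $\Sigma$ is connected.
So we may leave this point on either side and travel toward $z$ in that complement, stopping when we first reach $\partial F^i$.
Choose the two paths to be embedded and to miss $w$.
If the second path runs into the first, let it continue alongside the first to $\partial F^i$.
The union of the two paths is $h_i$.

Each $h_i$ crosses a closed curve once, so it does not separate $F^i$.
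Hence $F^{2g+1}$ is connected and has Euler characteristic $1$; it is a disk.

Let $W^i$ be $F^i \times D^2$ with the $2$--handles corresponding to $\gamma_i, \dots, \gamma_{2g}$ attached.
Then $W^i$ is obtained from $W^{i+1}$ by adding a $1$--handle with cocore $h_i \times D^2$ and a $2$--handle that runs over it once.
These two handles cancel, and they are attached away from $\{w\} \times D^2$.
So $W^1$ is diffeomorphic to the $4$--ball $F^{2g+1} \times D^2$ by a map that is the identity near $\{w\} \times D^2$.
This proves that $Y_z(\theta) \cong S^3$, and it proves the statements about $c_w$.

Finally, the cyclic order of the twists may be read starting from $\gamma_i$, since this changes the monodromy only by conjugation.
Thus the open book on $\partial W^i$ is a positive stabilization of the one on $\partial W^{i+1}$.
In other words, its page is obtained by plumbing a positive Hopf band.
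\end{proof}

We will use a second description of these manifolds.
Let $V$ be a finite set of points in the regions, and let $S$ be $\Sigma$ minus small open disks about them.
Write $\partial_v$ for the boundary circle of $S$ at $v \in V$.
Let $Z(\theta)$ be the result of surgery on $L(\theta) \subset S \times S^1$.
Its boundary torus $T_v = \partial_v \times S^1$ carries the slopes
\[
\pi_v = \partial_v \times \{\mathrm{pt}\}, \qquad \sigma_v = \{\mathrm{pt}\} \times S^1.
\]
For $z \in V$, the manifold $Y_z(\theta)$ is obtained from $Z(\theta)$ by filling along $\sigma_z$ and along $\pi_v$ for all $v \ne z$.
The cores of the fillings are $K_z(\theta)$ and the knots $c_v$.

\begin{theorem}
\label{thm:general}
Let $z$ and $w$ be distinct exposed points of a curve system, and let $\theta$ be a height function.
Then the link $K_z(\theta) \cup c_w$ satisfies the hypothesis of Theorem~\ref{thm:BM}, and the surgery dual of $c_w$ is $K_w(\theta)$.
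Consequently, if $K_z(\theta)_n$ denotes the result of twisting $K_z(\theta)$ $n$ times along $c_w$, then
\[
X_n(K_z(\theta)_n) \cong X_n(K_w(\theta)) \quad \text{for all } n \in \Z.
\]
\end{theorem}

\begin{proof}
Take $V = \{z, w\}$, so that $Z(\theta)$ is the exterior of $K_z(\theta) \cup c_w$ in $Y_z(\theta) \cong S^3$.
The preferred longitude of $K_z(\theta)$ is the boundary $\pi_z$ of a page.
By Proposition~\ref{prop:plumbing}, $c_w$ is an unknot with preferred longitude $\sigma_w$.
So $(0,0)$--surgery on the link is the filling of $Z(\theta)$ along $\pi_z$ and $\sigma_w$.
This filling is $Y_w(\theta)$, and the core of the solid torus attached to $T_w$ is $K_w(\theta)$.
Since $w$ is exposed too, $Y_w(\theta) \cong S^3$.
\end{proof}

\subsection{Prongs}
\label{subsec:prongs}

If $K$ is a hyperbolic fibered knot, let $p(K)$ be the number of prongs at the boundary of the pseudo-Anosov representative of its monodromy.
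The fibration of a knot exterior is unique up to isotopy, and the pseudo-Anosov representative is unique up to conjugacy.
So $p(K)$ depends only on the unoriented homeomorphism type of the exterior.

From now on we assume two more conditions on $\cC$.
\begin{enumerate}
\item[(C2)] $\cC = \cA \sqcup \cB$, where each of $\cA$ and $\cB$ consists of disjoint curves, and every region is a disk with at least four corners.
\item[(C3)] If $Q$ is the matrix with entries $\#(a \cap b)$ for $a \in \cA$ and $b \in \cB$, then the largest eigenvalue $\rho$ of $QQ^T$ is greater than $4$.
\end{enumerate}
Note that (C3) holds whenever $\sum_{b \in \cB} \#(a \cap b)^2 \ge 5$ for some $a \in \cA$, since this sum is a diagonal entry of $QQ^T$.
Let $\theta_0$ be the height function which is $0$ on $\cA$ and $1/2$ on $\cB$, and abbreviate $K_z(\theta_0)$ to $K_z$.

We recall a construction of Thurston \cite[Section~6]{ThSurf}; see \cite{Hironaka, Leininger} for its use with Hopf plumbings.
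The cell decomposition of $\Sigma$ dual to $\cC$ has a rectangle for each double point and a vertex in each region.
Let $V$ be the set of vertices, and let $2k_v$ be the number of corners of the region containing $v \in V$.
The rectangles along a curve of $\cA$ form a horizontal cylinder, and those along a curve of $\cB$ form a vertical cylinder.
For suitable side lengths, the linear twists in the horizontal cylinders fit together to give an affine map $\tau_\cA$, and those in the vertical cylinders give an affine map $\tau_\cB$.
The derivative of $f = \tau_\cB \tau_\cA$ has trace $\pm(2 - \rho)$.
By (C3), $f$ is pseudo-Anosov.
It fixes each vertex $v$, and it has $k_v \ge 2$ prongs there.

The monodromy of $K_z$ is freely isotopic to $f$ with $z$ removed.
So Thurston's hyperbolization theorem \cite{ThFib} gives the following.

\begin{lemma}
\label{lem:prongs}
If $z \in V$ is exposed, then $K_z$ is hyperbolic and $p(K_z) = k_z$.
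For any other $w \in V$, the link $K_z \cup c_w$ is hyperbolic; in particular, $c_w$ is not a meridian of $K_z$. \qed
\end{lemma}

\subsection{Twisting along a fixed point}
\label{subsec:twisting}

Theorem~\ref{thm:general} and Lemma~\ref{lem:prongs} suffice for the slope $0$.
For other slopes we need to understand the twisted knots $(K_z)_n$.

We now take $S$ to be the surface obtained from $\Sigma$ by replacing each vertex $v$ by its circle of directions $\partial_v$.
The maps $\tau_\cA$ and $\tau_\cB$ extend to $S$.
Each rectangle becomes an octagon, with two horizontal sides, two vertical sides and four corner arcs.

Let $\Gamma$ be the graph with a vertex for each curve of $\cC$ and an edge for each double point.
Define $q \colon S \to \Gamma$ by mapping the octagon of a double point of $a \cap b$, with $a \in \cA$ and $b \in \cB$, onto the corresponding edge.
We require that the vertical sides go to the vertex $a$, the horizontal sides go to the vertex $b$, and each corner arc goes monotonically onto the edge.

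For distinct $z, w \in V$, an \textit{$\varepsilon$--angle function} is a composition $\xi = \eta \circ q$, where $\eta \colon \Gamma \to \R/\Z$, such that
\begin{itemize}
\item $\eta$ moves monotonically through a distance at most $\varepsilon$ along each edge, and
\item $\xi$ has degree $\pm 1$ on $\partial_z$ and on $\partial_w$, and degree $0$ on every other $\partial_v$.
\end{itemize}
We may take $\xi$ to be smooth.
The cylinder of a curve $\gamma$ maps into the edges at the vertex $\gamma$.
So on this cylinder $\xi$ has a real-valued lift $\xi_\gamma$ which stays within $\varepsilon$ of a constant.
That constant is a lift of $\eta(\gamma)$.

\begin{proposition}
\label{prop:twist}
Suppose that $z \in V$ is exposed, that $z$ and $w$ have an $\varepsilon$--angle function, and that $8|n|\varepsilon < 1$.
Let $(K_z)_n$ be the result of twisting $K_z$ $n$ times along $c_w$.
\begin{enumerate}
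\item $(K_z)_n = K_z(\theta)$ for some height function $\theta$.
In particular, it is a positive Hopf plumbing of genus $g$.
\item $(K_z)_n$ is hyperbolic, and $\tfrac12 k_z < p((K_z)_n) < \tfrac32 k_z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The knot $c_w$ has meridian $\pi_w$ and preferred longitude $\sigma_w$.
So the exterior of $(K_z)_n$ is obtained from $Z(\theta_0)$ by filling $T_w$ along one of the slopes $\pi_w \pm n\sigma_w$, and filling $T_v$ along $\pi_v$ for $v \ne z, w$.
Its meridian is $\sigma_z$.

Consider the orientation preserving diffeomorphism
\[
\Xi \colon S \times S^1 \to S \times S^1, \qquad \Xi(x, t) = (x,\, t + n\xi(x)).
\]
It preserves every slope $\sigma_v$, and it preserves $\pi_v$ for $v \ne z, w$.
After replacing $\xi$ by $-\xi$ if necessary, it carries the filling slope on $T_w$ to $\pi_w$.

The image under $\Xi$ of $\gamma \times \{\theta_0(\gamma)\}$ is the graph over $\gamma$ of $\theta_0(\gamma) + n\xi_\gamma$.
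Put $\theta(\gamma) = \theta_0(\gamma) + n\eta(\gamma)$, and push this graph linearly in the $S^1$ direction to the constant height $\theta(\gamma)$.
No point moves by more than $|n|\varepsilon < 1/4$.
Over each double point the two strands begin at heights differing by $1/2$, so they never meet.
Hence $\theta$ is a height function, and $\Xi(L(\theta_0))$ is isotopic to $L(\theta)$.
The framing given by the level surfaces agrees with the one given by the $S^1$ direction, and the latter is preserved by $\Xi$ and by the isotopy.

We obtain a diffeomorphism $Z(\theta_0) \to Z(\theta)$ which preserves $\sigma_z$ and sends the filling slope on $T_v$ to $\pi_v$ for every $v \ne z$.
Thus $(K_z)_n = K_z(\theta)$, and Proposition~\ref{prop:plumbing} applies.

\smallskip
(2) Let $u \in H^1(Z(\theta_0); \Z)$ be the pullback of the class of the fibration of $Z(\theta)$.
Away from the surgery solid tori it is represented by $t + n\xi$.
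So $u$ restricts to $n[\xi]$ on a fiber $S$ of $Z(\theta_0)$, and $u(\sigma_z) = 1$.
These two properties determine $u$, because $H_1(Z(\theta_0))$ is generated by $H_1(S)$ and $\sigma_z$.
We will represent $u$ by a cross section of the suspension flow of $f$.

For $x$ in the horizontal cylinder of $a \in \cA$, put
\[
G_\cA(x) = \xi_a(\tau_\cA(x)) - \xi_a(x).
\]
This vanishes on the horizontal sides, along which the cylinders are glued.
So $G_\cA$ is a continuous real function on $S$, and $|G_\cA| \le 2\varepsilon$.
Define $G_\cB$ in the same way, and let $G = G_\cA + G_\cB \circ \tau_\cA$.
Then $|G| \le 4\varepsilon$ and $\xi \circ f \equiv \xi + G \pmod 1$.
Hence the formula
\[
U(x, t) = t + n\bigl(\xi(x) + t\,G(x)\bigr)
\]
defines a map to $\R/\Z$ from the mapping torus $S \times [0,1]/(x,1) \sim (f(x), 0)$.

To identify this mapping torus with $Z(\theta_0)$, isotope the linear twist in each cylinder, keeping fixed the sides along which the cylinders are glued, to a twist supported near the core.
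The formula for $U$ makes sense throughout the isotopy.
At its end $G$ vanishes on $\partial S$, so $U$ has degree $1$ on $\sigma_z$.
Also $U$ restricts to $n\xi$ on $S$.
Therefore $U$ represents $u$.

Along the suspension flow of $f$, the map $U$ increases at the rate $1 + nG$, and
\[
\tfrac12 < 1 + nG < \tfrac32. \tag{$\star$}
\]
So $u$ is represented by a cross section $S'$ of this flow.
Fibers in the same class are isotopic \cite{ThNorm}, so $S'$ is isotopic to the fiber of $Z(\theta)$.
In particular, it has one boundary circle on each $T_v$.
By a theorem of Fried \cite{Fried}, the first return map of $S'$ is pseudo-Anosov, and its invariant foliations are cut out on $S'$ by the suspensions of those of $f$.

The $k_v$ endpoints on $\partial_v$ of the stable prongs of $f$ suspend to a union $\delta_v \subset T_v$ of closed orbits, of total period $k_v$.
The number of prongs of the return map on $T_v$ is $\#(S' \cap \delta_v) = u(\delta_v)$.
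By $(\star)$ this number lies strictly between $k_v/2$ and $3k_v/2$.
Since $k_v \ge 2$, it is at least $2$.
Hence the return map remains pseudo-Anosov when the boundary circles on the tori $T_v$ with $v \ne z$ are capped off.
The resulting map is freely isotopic to the monodromy of $K_z(\theta) = (K_z)_n$, and (2) follows.
\end{proof}

\section{Examples}
\label{sec:examples}

We now construct curve systems with many exposed regions.
They are assembled from two kinds of blocks.

For $m \ge 1$, let $P_m$ be an oriented regular neighborhood of a chain of curves $b_1, a_1, b_2, a_2, \dots, b_m, a_m$, in which consecutive curves cross once and all other pairs are disjoint.
It has genus $m$ and one boundary circle, and the complement of the chain is a collar of that circle.
Choose disjoint properly embedded arcs $\alpha$ and $\beta$ in $P_m$ such that $\alpha$ crosses $b_1$ once, $\beta$ crosses $b_m$ once, and both miss the chain otherwise.

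The endpoints of $\alpha$ do not separate those of $\beta$ in $\partial P_m$.
To see this, cap off $P_m$ with a disk and close up both arcs by chords.
The two closed curves are disjoint from the $a_i$, which span a maximal isotropic subspace of the first homology.
So both classes lie in that subspace, and their intersection number is $0$.
It would be $\pm 1$ if the chords crossed.

Each block begins as an annulus $[0,1] \times S^1$ with the spanning arc $[0,1] \times \{0\}$.
Removing a small disk $D$ centered at $(1/2, 0)$ leaves a left and a right \textit{spoke} of this arc.

\begin{itemize}
\item
The block $\mathrm{I}(e)$, for $e \ge 1$, is obtained by gluing in $P_e$ in place of $D$ so that $\alpha$ joins the two spokes.
The arc $\beta$ is not used.
The block $\mathrm{I}(0)$ is the original annulus.

\item
For the block $\mathrm{II}(m)$, draw also the \textit{belt} $(\{1/2\} \times S^1) - \mathrm{int}\, D$.
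Around $\partial D$, the ends of the belt alternate with the ends of the spokes.
Glue in $P_m$ so that $\alpha$ joins the left spoke to one end of the belt, and $\beta$ joins the other end of the belt to the right spoke.
This is possible because the endpoints of $\alpha$ do not separate those of $\beta$.
\end{itemize}
In each block, the arcs we have used fit together into a single arc from the left boundary circle to the right one.

Fix $N \ge 1$, $m \ge 1$ and $e_0, \dots, e_N \ge 0$.
Glue the blocks
\[
\mathrm{I}(e_0),\ \mathrm{II}(m),\ \mathrm{I}(e_1),\ \mathrm{II}(m),\ \dots,\ \mathrm{II}(m),\ \mathrm{I}(e_N)
\]
end to end, matching up their arcs, and then glue the right end of the last block to the left end of the first along a circle $b_0$.
We get a closed oriented surface $\Sigma$ of genus
\[
g = 1 + Nm + e_0 + \dots + e_N,
\]
in which the arcs form a simple closed curve $\gamma_1$.
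Let $\cA$ consist of $\gamma_1$ and the curves $a_i$ of all the blocks.
Let $\cB$ consist of $b_0$ and the curves $b_i$ of all the blocks.
Then $\cC = \cA \sqcup \cB$ has $2g$ curves.

\begin{lemma}
\label{lem:system}
The collection $\cC$ satisfies \textup{(C1)} and \textup{(C2)}, and it has the following properties.
\begin{enumerate}
\item There are $N+1$ regions $R_0, \dots, R_N$, and all of them are exposed.
\item The region $R_i$ has $2k_i$ corners, where $k_i = 4e_i + \kappa_i$ and $\kappa_i$ does not depend on $e_0, \dots, e_N$.
\item Let $z_i$ be the vertex in $R_i$.
For each $i \ge 1$, the pair $z_i, z_0$ has a $\frac{1}{2m}$--angle function.
\end{enumerate}
\end{lemma}

\begin{proof}
The complement of the curves other than $\gamma_1$ is an annulus with holes, with a collar attached at each hole.
It is connected, which is (C1).

The circle $b_0$ and the $N$ belts cut the torus with holes into $N+1$ pieces, the $i$th of which meets the block $\mathrm{I}(e_i)$.
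Cutting this piece along $\gamma_1$ leaves a disk, which lies on both sides of the cut.
The arcs $\alpha$ and $\beta$ cut the collars into rectangles, and each rectangle is attached along one side to one of these disks.
So the regions are disks $R_0, \dots, R_N$, and each is exposed.

The block $\mathrm{I}(e_i)$ contains $2e_i$ double points, and all $8e_i$ of their corners lie in $R_i$.
The remaining corners of $R_i$ come from its two ends.
An end at $b_0$ gives two corners.
An end at a block $\mathrm{II}(m)$ gives the corners of two collar rectangles, so at least four.
This proves (C2), (1) and (2).

For (3), the $j$th block of type $\mathrm{II}$ lies between $R_{j-1}$ and $R_j$.
It gives a cycle
\[
\gamma_1,\ b_1,\ a_1,\ \dots,\ a_{m-1},\ b_m
\]
of length $2m$ in $\Gamma$.
The graph $\Gamma$ consists of these $N$ cycles, which meet only at the vertex $\gamma_1$, with some trees attached.
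Let $\eta_j \colon \Gamma \to \R/\Z$ wind once around the $j$th cycle at constant speed, and be constant on all other edges.

To compute the degrees of $\eta_j \circ q$, homotope $\eta_j$ so that all its winding takes place on the edge given by the double point $x = \alpha \cap b_1$ of this block.
Each of the four corners at $x$ then contributes $\pm 1$ to the degree on $\partial_v$, where $v$ is the vertex of the region containing that corner.
Adjacent corners contribute opposite signs.
The two corners beside the half of $\alpha$ that leads to the left spoke both lie in $R_{j-1}$, so they cancel.
The other two are beside the half that leads to the belt, so one lies in $R_{j-1}$ and the other in $R_j$.
Thus $\eta_j \circ q$ has degree $\pm 1$ at $z_{j-1}$ and at $z_j$, and degree $0$ at the other vertices.

We can therefore choose signs so that $(\pm \eta_1 \pm \dots \pm \eta_i) \circ q$ has degree $0$ at $z_1, \dots, z_{i-1}$.
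The cycles have no edges in common, so this is a $\frac{1}{2m}$--angle function for $z_i$ and $z_0$.
\end{proof}

\begin{example}[Proof of Theorem~\ref{thm:pairs} and Corollary~\ref{cor:slopes}]
\label{ex:pairs}
Given $g \ge 3$, take $N = m = 1$, $e_0 = 0$ and $e_1 = g - 2$.
The curve $\gamma_1$ meets three curves of $\cB$, in $1$, $2$ and $1$ points, so (C3) holds.

In the block $\mathrm{II}(1)$ the arcs $\alpha$ and $\beta$ are parallel.
They cut the collar into four rectangles, which have alternately two and four corners.
So this block contributes six corners to each of $R_0$ and $R_1$.
Hence $R_0$ has $2 + 6 = 8$ corners, and $R_1$ has $2 + 6 + 8(g-2) = 8g - 8$.

By Proposition~\ref{prop:plumbing} and Lemma~\ref{lem:prongs}, the knots $K = K_{z_0}$ and $K' = K_{z_1}$ are hyperbolic positive Hopf plumbings of genus $g$, with
\[
p(K) = 4 \quad \text{and} \quad p(K') = 4g - 4 > 4.
\]
So their exteriors are not homeomorphic.
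Theorem~\ref{thm:general} with $n = 0$ gives $X_0(K) \cong X_0(K')$, which proves Theorem~\ref{thm:pairs}.

By Lemma~\ref{lem:prongs}, $c_{z_0}$ is not a meridian of $K'$.
So Theorem~\ref{thm:BM} shows that, for all but finitely many integers $n$, the knot $K'_n$ is different from $K$ and has the same $n$--surgery.
This proves Corollary~\ref{cor:slopes}.
\end{example}

\begin{remark}
\label{rem:six}
The case $g = 3$ can be checked directly.
Take squares $1, \dots, 6$.
Glue the right side of square $s$ to the left side of $r(s)$, and the top of $s$ to the bottom of $r'(s)$, where
\[
r = (1\,2\,3\,4)(5)(6), \qquad r' = (1)(2\,3\,5)(4\,6).
\]
The lower left corners of squares $2$ and $3$ form one vertex, and those of $1, 4, 5, 6$ form another.
So the surface has genus three, and the cone angles are $4\pi$ and $8\pi$.
Let $\cC$ consist of the cores of the six cylinders, with $\gamma_1$ passing through squares $1, 2, 3, 4$.
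The left side of square $3$ joins the two vertices and crosses only $\gamma_1$, which gives (C1).
The left sides of squares $2$ and $1$ are loops, one at each vertex, so both vertices are exposed.
All intersections have the same sign, and
\[
Q = \begin{pmatrix} 1 & 2 & 1 \\ 0 & 1 & 0 \\ 0 & 0 & 1 \end{pmatrix}.
\]
The characteristic polynomial of $f$ on homology is $\det\bigl((t-1)^2 I + t\,QQ^T\bigr)$, which is the polynomial in Example~\ref{ex:intro}.
\end{remark}

\begin{example}[Proof of Theorem~\ref{thm:main}]
\label{ex:main}
Given $N$ and $n_0$, choose $m > 4n_0$.
By Lemma~\ref{lem:system}(2) we may then choose $e_0, \dots, e_N \ge 1$, one after another, so that $k_i \ge 3k_{i-1}$ for each $i \ge 1$.
The curve $\gamma_1$ meets $1 + 2N + (N+1) \ge 5$ curves of $\cB$, so (C3) holds.
Let $K = K_{z_0}$.
It is a hyperbolic positive Hopf plumbing of genus $g$, with $p(K) = k_0$.

Fix $n$ with $|n| \le n_0$.
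For $1 \le i \le N$, let $J_i$ be the result of twisting $K_{z_i}$ $n$ times along $c_{z_0}$.
Theorem~\ref{thm:general} gives $X_n(J_i) \cong X_n(K)$.
By Lemma~\ref{lem:system}(3) we may apply Proposition~\ref{prop:twist} with $\varepsilon = \frac{1}{2m}$, since $8|n|\varepsilon = 4|n|/m < 1$.
So $J_i$ is a hyperbolic positive Hopf plumbing of genus $g$, and $p(J_i)$ lies in the open interval $(k_i/2,\, 3k_i/2)$.
These intervals, for $0 \le i \le N$, are pairwise disjoint, and the one with $i = 0$ contains $p(K)$.
Hence no two of $K, J_1, \dots, J_N$ have homeomorphic exteriors.
\end{example}

\section{Further discussions}
\label{sec:discussion}

In Section~\ref{sec:examples} the friends of a knot came from fixed points of its monodromy.
Among fibered, strongly quasipositive knots this is forced.
The following observation combines known facts; fixed points are used in a similar way in \cite{BS}.

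\begin{proposition}
\label{prop:finite}
A hyperbolic, fibered, strongly quasipositive knot has only finitely many fibered, strongly quasipositive friends.
\end{proposition}

\begin{proof}
Let $K$ be such a knot.
Its open book supports the tight contact structure \cite{Hedden}, so its fractional Dehn twist coefficient is positive \cite{HKM}.
For a knot in $S^3$ this coefficient is at most $1/2$, by a theorem of Gabai; see \cite{KR}.
It is also a multiple of $1/p(K)$, so $p(K) \ge 2$.
Hence capping off the monodromy of $K$ gives a pseudo-Anosov map $f$ of a closed surface, with a fixed point in the cap.
The mapping torus of $f$ is $K(0)$.

Let $K'$ be a fibered, strongly quasipositive friend of $K$.
Since $b_1(K(0)) = 1$, the fibration of $K(0)$ is unique.
So the capped off monodromy of $K'$ is conjugate, up to isotopy, to $f$ or $f^{-1}$.
A periodic or reducible map of a surface with one boundary circle remains so after capping off, and therefore $K'$ is hyperbolic.
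Applying the first paragraph to $K'$, we see that its complement is homeomorphic to the complement in $K(0)$ of the suspension of a fixed point of $f$.
There are finitely many fixed points, and a knot is determined up to mirror image by its complement \cite{GL}.
\end{proof}

The monodromy of a hyperbolic L-space knot has no interior fixed point \cite{NiFix}.
So the knots we have constructed are not L-space knots, as \cite{BS} also requires, and our method does not decide the following remaining case of Conjecture~\ref{conj}.

\begin{question}
Can an L-space knot have a friend?
\end{question}

The only fibered, strongly quasipositive knot of genus one is the right-handed trefoil, which has no friend.
In genus two, Example~\ref{ex:pairs} gives two knots with $p = 4$, which our invariant cannot distinguish.

\begin{question}
Does a fibered, strongly quasipositive knot of genus two ever have a friend?
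\end{question}

The knot $K$ in Theorem~\ref{thm:main} depends on the bound $n_0$.
We would like to know whether this is necessary.

\begin{question}
Is there a fibered, strongly quasipositive knot which, for infinitely many integers $n$, shares its $n$--trace with another such knot?
\end{question}

Finally, Baker \cite{Baker} proved that $K \,\#\, (-K')$ is not ribbon when $K$ and $K'$ are distinct fibered, strongly quasipositive knots.
So, as with the examples of \cite{AT}, the slice-ribbon conjecture predicts a negative answer to our last question.

\begin{question}
Are the knots $K$ and $K'$ of Example~\ref{ex:pairs} smoothly concordant for some $g \ge 3$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AT}
T.~Abe and K.~Tagami,
Fibered knots with the same $0$--surgery and the slice-ribbon conjecture,
\textit{Math. Res. Lett.} 23 (2016), 303--323.

\bibitem{Baker}
K.~L. Baker,
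A note on the concordance of fibered knots,
\textit{J. Topol.} 9 (2016), 1--4.

\bibitem{BM}
K.~L. Baker and K.~Motegi,
Noncharacterizing slopes for hyperbolic knots,
\textit{Algebr. Geom. Topol.} 18 (2018), 1461--1480; arXiv:1601.01985.

\bibitem{BS}
J.~A. Baldwin and S.~Sivek,
L-spaces and knot traces,
arXiv:2501.00914.

\bibitem{Brakes}
W.~R. Brakes,
Manifolds with multiple knot-surgery descriptions,
\textit{Math. Proc. Cambridge Philos. Soc.} 87 (1980), 443--448.

\bibitem{Fried}
D.~Fried,
Fibrations over $S^1$ with pseudo-Anosov monodromy,
Expos\'e 14 in \textit{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{Gabai}
D.~Gabai,
Foliations and the topology of $3$--manifolds. III,
\textit{J. Differential Geom.} 26 (1987), 479--536.

\bibitem{GM}
R.~E. Gompf and K.~Miyazaki,
Some well-disguised ribbon knots,
\textit{Topology Appl.} 64 (1995), 117--131.

\bibitem{GS}
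R.~E. Gompf and A.~I. Stipsicz,
\textit{$4$--manifolds and Kirby calculus},
Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{GL}
C.~McA. Gordon and J.~Luecke,
Knots are determined by their complements,
\textit{J. Amer. Math. Soc.} 2 (1989), 371--415.

\bibitem{HMP}
K.~Hayden, T.~E. Mark and L.~Piccirillo,
Exotic Mazur manifolds and knot trace invariants,
\textit{Adv. Math.} 391 (2021), 107994.

\bibitem{Hedden}
M.~Hedden,
Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant,
\textit{J. Knot Theory Ramifications} 19 (2010), 617--629.

\bibitem{Hironaka}
E.~Hironaka,
Chord diagrams and Coxeter links,
\textit{J. London Math. Soc.} 69 (2004), 243--257.

\bibitem{HKM}
K.~Honda, W.~H. Kazez and G.~Mati\'c,
Right-veering diffeomorphisms of compact surfaces with boundary,
\textit{Invent. Math.} 169 (2007), 427--449.

\bibitem{KR}
W.~H. Kazez and R.~Roberts,
Fractional Dehn twists in knot theory and contact topology,
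\textit{Algebr. Geom. Topol.} 13 (2013), 3603--3637.

\bibitem{KM}
M.~Kegel and K.~Motegi,
Non-concordant knots with the same trace,
arXiv:2611.15340.

\bibitem{KS}
M.~Kegel and J.~Spreer,
The search for exotic knot traces,
arXiv:2603.22438.

\bibitem{Leininger}
C.~J. Leininger,
On groups generated by two positive multi-twists: Teichm\"uller curves and Lehmer's number,
\textit{Geom. Topol.} 8 (2004), 1301--1359.

\bibitem{McCoy}
D.~McCoy,
On the characterising slopes of hyperbolic knots,
\textit{Math. Res. Lett.} 26 (2019), 1517--1526.

\bibitem{MP}
A.~N. Miller and L.~Piccirillo,
Knot traces and concordance,
\textit{J. Topol.} 11 (2018), 201--220.

\bibitem{Ni}
Y.~Ni,
Knot Floer homology detects fibred knots,
\textit{Invent. Math.} 170 (2007), 577--608.

\bibitem{NiFix}
Y.~Ni,
A note on knot Floer homology and fixed points of monodromy,
\textit{Peking Math. J.} 6 (2023), 635--643.

\bibitem{NZ}
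Y.~Ni and X.~Zhang,
Characterizing slopes for torus knots,
\textit{Algebr. Geom. Topol.} 14 (2014), 1249--1274.

\bibitem{Osoinach}
J.~K. Osoinach,
Manifolds obtained by surgery on an infinite number of knots in $S^3$,
\textit{Topology} 45 (2006), 725--733.

\bibitem{Rudolph}
L.~Rudolph,
Quasipositive plumbing (constructions of quasipositive knots and links, V),
\textit{Proc. Amer. Math. Soc.} 126 (1998), 257--267.

\bibitem{Stallings}
J.~R. Stallings,
Constructions of fibred knots and links,
\textit{Proc. Sympos. Pure Math.} 32, Part 2, Amer. Math. Soc., 1978, 55--60.

\bibitem{ThNorm}
W.~P. Thurston,
A norm for the homology of $3$--manifolds,
\textit{Mem. Amer. Math. Soc.} 59 (1986), no.~339, 99--130.

\bibitem{ThSurf}
W.~P. Thurston,
On the geometry and dynamics of diffeomorphisms of surfaces,
\textit{Bull. Amer. Math. Soc.} 19 (1988), 417--431.

\bibitem{ThFib}
W.~P. Thurston,
Hyperbolic structures on $3$--manifolds, II: Surface groups and $3$--manifolds which fiber over the circle,
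arXiv:math/9801045.

\end{thebibliography}

\end{document}
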